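\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Kv}{\mathsf{K}}
\newcommand{\Ev}{\mathsf{E}}
\DeclareMathOperator{\LLT}{LLT}
\DeclareMathOperator{\asc}{asc}
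\DeclareMathOperator{\hrv}{hrv}
\DeclareMathOperator{\ad}{ad}

\title[A three-vertex criterion for elementary expansions]{A three-vertex
criterion for elementary expansions\\ of vertical-strip LLT polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Dai proved that, on every flip class of an ordinary or circular
unit-interval graph, the strict $P$-partition generating functions have the same
sum as the elementary symmetric functions given by highest reachable vertices.
We prove that this identity holds for any weighted family of admissible periodic
graphs, with edges of any length, as soon as it holds for its three-vertex minors.
This recovers their theorem, and extends it to classes which are strictly finer
than flip classes.
For flip classes we turn the proof into a recursive bijection, which answers a
question of Alexandersson and Dai.
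We also obtain a flagged refinement, which is Schubert-positive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The LLT polynomials of A.~Lascoux, B.~Leclerc and J.-Y.~Thibon~\cite{LLT} are
symmetric functions with a parameter $q$, which reduce to products of skew Schur
functions at $q=1$.
When the shapes are vertical strips, they count colorings of a decorated
unit-interval graph $\Gamma$ by ascents, and this model also makes sense for
circular graphs~\cite{AP}.
P.~Alexandersson~\cite{Ale} and A.~Garsia, J.~Haglund, D.~Qiu and
M.~Romero~\cite{GHQR} conjectured a positive elementary expansion of
$\LLT_\Gamma(\xv;q+1)$.
M.~D'Adderio~\cite{DA} proved the positivity, and Alexandersson and
R.~Sulzgruber~\cite{AS} proved the formula, which is the second equality in
\begin{equation}\label{eq:AS}
 \LLT_\Gamma(\xv;q+1)=\sum_\theta q^{\asc(\theta)}\K_\theta
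 =\sum_\theta q^{\asc(\theta)}\e_{\lambda(\theta)}.
\end{equation}
The sums run over the orientations of $\Gamma$, viewed as subgraphs with edges
directed upwards.
The function $\K_\theta$ counts the colorings which increase strictly along
$\theta$, and $\lambda(\theta)$ lists the fibre sizes of the map which sends each
vertex to the highest vertex it can reach.

For the related chromatic quasisymmetric functions of J.~Shareshian and
M.~Wachs~\cite{SW}, elementary positivity is due to T.~Hikita~\cite{Hik} for
fixed $q>0$ and to OpenAI~\cite{OAI} coefficientwise.
A.~Vailaya~\cite{Vai} settled the circular case at $q=1$.
B.-H.~Hwang~\cite[Conj.~3.10]{Hw} conjectured that positivity persists on flip
classes of acyclic orientations, and this is still open.

On the LLT side, the strongest result known to us is due to Alexandersson and
L.~Dai.
Their flip acts on three vertices $a<b<c$, and replaces a \emph{fork}
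$\{ab,ac\}$ of covers by the \emph{cofork} $\{ac,bc\}$.
They proved~\cite[Thm.~A]{AD} that
\begin{equation}\label{eq:AD}
 \sum_{\theta\in C}\K_\theta=\sum_{\theta\in C}\e_{\lambda(\theta)}
\end{equation}
for every flip class $C$ of an ordinary or circular graph.
Their argument rests on a connectivity theorem for flips, and they asked for a
bijective proof.

\subsection*{Main results}

We show that~\eqref{eq:AD} follows from a local condition which involves neither
flips nor an ambient unit-interval graph.
Order the vertices so that $a<b<c$ share one position, and keep the graphs in
which no edge points backwards.
A weighted family is \emph{neutral} if, for each such ordering, the kept graphs
with a fork on $\{a,b,c\}$ have the same total weight as those with a cofork, see
Definition~\ref{def:neutral}.
More generally, any set of vertices may share a position, and the graphs induced
on that set form a \emph{minor} of the family.

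\begin{theoremA}[Theorem~\ref{thm:main}]
Let $m$ be a weighting of admissible periodic graphs on $\Z$, with edges of any
length. If $m$ is neutral, then
\[
 \sum_\theta m(\theta)\,\K_\theta=\sum_\theta m(\theta)\,\e_{\lambda(\theta)}.
\]
Moreover, $m$ is neutral if and only if this identity holds for all its minors,
and if and only if it holds for its three-vertex minors.
\end{theoremA}

Flip classes are neutral, so Theorem~A contains~\eqref{eq:AD}.
By the second statement, neutrality is the weakest sufficient condition which is
inherited by minors.
It allows us to discard some flips, keeping only the \emph{tight} ones.
It also allows us to reattach neighboring edges during a flip, which gives the
\emph{twisted} flips of Definition~\ref{def:flips}.

\begin{theoremB}[Corollary~\ref{cor:classes} and Proposition~\ref{prop:split}]
The identity~\eqref{eq:AD} holds for the tight classes of every periodic
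decorated unit-interval graph, whose edges may wind around the circle any number
of times.
It also holds for the twisted classes of every ordinary graph.
Twisted classes refine flip classes, and do so strictly for the complete graph on
$n\geq4$ vertices.
\end{theoremB}

For example, the class of eight orientations in~\cite[Ex.~2.9]{AD} splits into
two sets, with sums
\[
 \e_{22}+\e_{31}+\e_4\qquad\text{and}\qquad\e_{211}+\e_{22}+2\e_{31}+\e_4.
\]
On $n$ vertices, a flip class of size $2n^{n-3}$ contains a twisted class of size
$n-1$, and a single flip class can contain $2^{n^2/4-O(n)}$ disjoint nonempty
sets satisfying~\eqref{eq:AD}.

\begin{theoremC}[Theorem~\ref{thm:bijection}]
For every tight class, and hence for every flip class of an ordinary or circular
graph, the identity~\eqref{eq:AD} is realized by an explicit recursive bijection
preserving the multiset of colors.
\end{theoremC}

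This answers the second question in~\cite[Sec.~7.3]{AD}.
The bijection iterates two elementary moves, and we do not claim that it is
efficient.
Finally, each vertex may be given its own bound on the colors.

\begin{theoremD}[Theorem~\ref{thm:flag}]
For ordinary graphs, the identity of Theorem~A refines to colorings bounded by a
weakly decreasing flag, with flagged elementary polynomials on the right.
For nonnegative weights the result is Schubert-positive.
\end{theoremD}

\subsection*{Method}

We use noncommutative Cauchy products, following S.~Fomin and
C.~Greene~\cite{FG}.
This approach was applied to LLT polynomials by T.~Lam~\cite{Lam} and by
J.~Blasiak and Fomin~\cite{BF}, and to chromatic functions by Hwang~\cite{Hw}.
A weighting defines a linear form on words, and it is neutral exactly when this
form respects the relations
\[
 [u_b,[u_a,u_c]]=0\qquad(a<b<c).
\]
These relations appear in~\cite[Thm.~2.1]{BF}, where they serve to prove symmetry.
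Our main step is to deduce from them a factorization of the Cauchy product with
one factor for each possible highest reachable vertex.
It may be viewed as a noncommutative form of the downset recursion
in~\cite{GHQR}.
For periodic graphs the linear form is a trace twisted by translation, and the
two sides of Theorem~A are its values on twisted conjugate elements.
Traces of transfer matrices play a similar role in~\cite{Vai}.

The proofs of Theorems~A, C and~D use neither~\eqref{eq:AS} nor~\eqref{eq:AD}.
We use one lemma from~\cite{AD}, only to compare our classes with flip classes.

\subsection*{Outline}

We fix notation and state the results in Section~\ref{sec:prelim}.
Section~\ref{sec:cubic} translates neutrality into the cubic relation.
Section~\ref{sec:ordinary} proves the factorization and treats ordinary graphs,
and Section~\ref{sec:periodic} treats periodic graphs.
The bijection is constructed in Section~\ref{sec:bijection}.
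In Section~\ref{sec:consequences} we split flip classes, give two further
neutral families, and pose two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Periodic graphs}

A \emph{graph} on a set of integers is a set $\theta$ of pairs $ab$ with $a<b$,
directed from $a$ to $b$.
The \emph{length} of $ab$ is $b-a$, and $\theta[U]$ is the subgraph induced on $U$.
An edge is a \emph{cover} if it is the only directed path between its endpoints,
and a \emph{sink} is a vertex with no outgoing edge.

Fix $n\geq1$.
A graph on $\Z$ is \emph{periodic} if it is invariant under translation by $n$
and its edge lengths are bounded.
We always add or remove an edge together with its translates.
A periodic graph is \emph{admissible} if no directed path joins two distinct
integers which are congruent modulo $n$.
A graph on $[n]$ is identified with the union of its translates, and is then
called \emph{ordinary}.
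A \emph{transversal} is a set with one element in each residue class modulo $n$.

A \emph{coloring} is an $n$-periodic map $\kappa:\Z\to\{1,2,\dotsc\}$, with
weight $x_\kappa=x_{\kappa(1)}\dotsm x_{\kappa(n)}$.
For admissible $\theta$, let $\K_\theta$ be the sum of $x_\kappa$ over the
colorings with $\kappa(a)<\kappa(b)$ for all $ab\in\theta$.
Directed paths in $\theta$ have at most $n$ vertices, so each integer $a$ has a
\emph{highest reachable vertex} $\hrv_\theta(a)$.
The map $\hrv_\theta$ weakly decreases along edges and commutes with translation
by $n$.
Its fibres over $n$ consecutive integers therefore partition a transversal, and
$\lambda(\theta)$ is the partition formed by their sizes.
We transfer these notions to graphs on any finite $U\subset\Z$ by the increasing
bijection $U\to[\,|U|\,]$.

\subsection{Frames}

A \emph{frame} is a sequence $\U=(U_1,\dotsc,U_k)$ of disjoint, possibly empty
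\emph{blocks} whose union is a transversal.
A periodic graph \emph{fits} $\U$ if none of its edges goes from a set to an
earlier set in the sequence
\begin{equation}\label{eq:extension}
 \dotsc,\ U_1+n,\dotsc,U_k+n,\ U_1,\dotsc,U_k,\ U_1-n,\dotsc,U_k-n,\ \dotsc.
\end{equation}
In that case a directed path between two vertices of a block stays in the block.
If we split $U_i$ into a sequence of smaller blocks, then $\theta$ fits the new
frame exactly when it fits $\U$ and no edge of $\theta[U_i]$ points backwards.
In particular, splitting a block into singletons in increasing order does not
change which graphs fit.
After doing so for all blocks, $a+n$ precedes $a$ for every $a$, so a graph which
fits some frame is admissible.

A \emph{triple frame} has one block $\{a<b<c\}$, and all its other blocks are
singletons.
A graph has a \emph{fork} at this frame if it fits the frame and induces
$\{ab,ac\}$ on that block.
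It has a \emph{cofork} there if it fits the frame and induces $\{ac,bc\}$.

\begin{definition}\label{def:neutral}
A \emph{weighting} is a finitely supported real function $m$ on the admissible
periodic graphs.
It is \emph{neutral} if, at every triple frame, the graphs with a fork have the
same total weight as the graphs with a cofork.
A finite set of graphs is neutral if its indicator function is.
The \emph{minor} of $m$ at a block $U_i$ of a frame $\U$ gives a graph $\eta$ on
$U_i$ the total weight of all $\theta$ which fit $\U$ and satisfy
$\theta[U_i]=\eta$.
\end{definition}

For weightings of ordinary graphs it suffices to test triple frames with union
$[n]$.
Indeed, a fork or cofork lies in one translate of $[n]$, and only the
intersection of~\eqref{eq:extension} with that translate matters.

\subsection{Orientations and flips}

A \emph{periodic decorated unit-interval graph} is a periodic graph $\Gamma$ in
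which $ac\in\Gamma$ and $a<b<c$ imply $ab,bc\in\Gamma$, together with a periodic
set $S\subseteq\Gamma$ of \emph{strict} edges.
Each strict edge must be a corner, that is, maximal as an interval.
The circular graphs of~\cite{AD} are those in which all lengths are less than $n$.
An \emph{orientation} is an admissible periodic graph $\theta$ with
$S\subseteq\theta\subseteq\Gamma$; in~\cite{AD} this graph is written
$\theta\cup S$.
Let $\asc(\theta)$ be the number of edges of $\theta\setminus S$ up to translation.

The polynomial $\LLT_\Gamma(\xv;q)$ is the sum of $q^{\asc(\kappa)}x_\kappa$ over
the colorings which increase strictly along $S$.
Here $\asc(\kappa)$ counts, up to translation, the edges of $\Gamma\setminus S$
along which $\kappa$ increases strictly.
The binomial theorem gives the first equality in~\eqref{eq:AS}, since a graph
which is not admissible has no strictly increasing coloring.

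Following~\cite{AD}, orientations $\theta$ and $\theta'=\theta-ab+bc$ of a
circular graph differ by a \emph{flip} if $ab,ac$ are covers of $\theta$ and
$ac,bc$ are covers of $\theta'$.

\begin{definition}\label{def:flips}
Let $\theta$ be an orientation with a fork at some triple frame with block
$\{a<b<c\}$.
\begin{enumerate}[(i)]
\item The \emph{tight flip} replaces $ab$ by $bc$.
\item For ordinary $\Gamma$, the \emph{twisted flip} replaces $ab$ by $bc$, and
then applies to the edge set the involution
\[
 ay\longleftrightarrow by\quad(b<y<c),\qquad
 yb\longleftrightarrow yc\quad(a<y<b).
\]
\end{enumerate}
The \emph{tight classes} and the \emph{twisted classes} are the equivalence
classes generated by these moves.
\end{definition}

\begin{lemma}\label{lem:classes}
Tight classes and twisted classes are neutral.
In a circular graph every tight flip is a flip, and in an ordinary graph every
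flip is tight.
\end{lemma}

\begin{proof}
Every pair which is moved lies properly inside $ac$, so it belongs to
$\Gamma\setminus S$.
Fix a triple frame with block $\{a,b,c\}$.
Both moves only change edges inside this block, or the vertex of the block to
which an outside vertex is attached.
Hence both are bijections from the orientations with a fork at the frame to those
with a cofork there, which proves neutrality.
The cover conditions hold since paths cannot leave the block and return.

Conversely, let $ab$ and $ac$ be covers of an ordinary graph.
There is no path from $b$ to $c$, so no path leaves $\{a,b,c\}$ and returns.
Contracting this set gives an acyclic graph, and any linear extension of it is
the required triple frame.
\end{proof}

Tight flips are implicit in the reduction of~\cite[Sec.~6]{AD}, where potentials
take the place of frames.

\subsection{Main results}

For a weighting $m$ we put $\Kv(m)=\sum_\theta m(\theta)\K_\theta$ and
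$\Ev(m)=\sum_\theta m(\theta)\e_{\lambda(\theta)}$.

\begin{theorem}\label{thm:main}
The following conditions on a weighting $m$ are equivalent.
\begin{enumerate}[(a)]
\item $m$ is neutral.
\item $\Kv(m')=\Ev(m')$ for every minor $m'$ of $m$.
\item $\Kv(m')=\Ev(m')$ for every minor $m'$ of $m$ on three vertices.
\end{enumerate}
If they hold, then $\Kv(m)=\Ev(m)$.
\end{theorem}

A \emph{flag} is a sequence of integers $\varphi(1)\geq\dots\geq\varphi(n)\geq1$.
Let $\K^\varphi_\theta$ be the part of $\K_\theta$ coming from colorings with
$\kappa(v)\leq\varphi(v)$ for all $v\in[n]$.

\begin{theorem}\label{thm:flag}
For every neutral weighting $m$ of ordinary graphs and every flag $\varphi$,
\[
 \sum_\theta m(\theta)\,\K^\varphi_\theta
 =\sum_\theta m(\theta)\prod_{t=1}^n
 \e_{|\hrv_\theta^{-1}(t)|}(x_1,\dotsc,x_{\varphi(t)}).
\]
\end{theorem}

\begin{theorem}\label{thm:bijection}
Let $C$ be a tight class, and consider pairs $(\theta,\kappa)$ with $\theta\in C$
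and $\kappa$ a coloring with values in $[N]$.
The construction of Section~\ref{sec:bijection} is a bijection from the pairs in
which $\kappa$ increases strictly along every edge of $\theta$ to the pairs in
which $\kappa$ increases strictly on every fibre of $\hrv_\theta$.
It preserves $x_\kappa$.
\end{theorem}

\section{The cubic relation}\label{sec:cubic}

Fix $L\geq1$ such that all graphs under consideration have edges of length at
most $L$.
Let $\A$ be the algebra with generators $u_a$, $a\in\Z$, in which
\begin{itemize}
\item a word is zero if two of its letters have equal or congruent indices, and
\item $u_au_b=u_bu_a$ whenever $|a-b|>L$.
\end{itemize}
The scalars are real polynomials in $x,x_1,x_2,\dotsc$.
Words with more than $n$ letters vanish, so every element with constant term $1$
is invertible.
Let $\sigma$ be the automorphism $u_a\mapsto u_{a-n}$.
Let $I$ be the two-sided ideal generated by the commutators $[u_b,[u_a,u_c]]$
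with $a<b<c$, and write $\equiv$ for congruence modulo $I$.

We define two linear forms on a word $w=u_{a_1}\dotsm u_{a_k}$.
For a graph $\eta$ on a set of pairwise incongruent integers, put
$\langle\eta,w\rangle=1$ if $a_1,\dotsc,a_k$ is a linear extension of $\eta$.
For a periodic graph $\theta$, put $f_\theta(w)=1$ if
$(\{a_1\},\dotsc,\{a_k\})$ is a frame which $\theta$ fits.
All other values are zero.
Exchanging consecutive letters which are not joined by an edge changes neither
value, so both forms are defined on $\A$.
We put $f_m=\sum_\theta m(\theta)f_\theta$.

\begin{lemma}\label{lem:forms}
Let $\theta$ be a periodic graph and $m$ a weighting.
\begin{enumerate}[(i)]
\item Let $\U$ be a frame, and let $X_i$ be a combination of words with index set
$U_i$. Then $f_\theta(X_1\dotsm X_k)$ equals
$\prod_i\langle\theta[U_i],X_i\rangle$ if $\theta$ fits $\U$, and zero otherwise.
\item We have $f_\theta(XY)=f_\theta(Y\sigma(X))$ for all $X,Y\in\A$.
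\item The weighting $m$ is neutral if and only if $f_m$ vanishes on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the rule for splitting blocks.
For (ii), the frames $(U_1,\dotsc,U_k)$ and $(U_2,\dotsc,U_k,U_1-n)$ give the
same sequence~\eqref{eq:extension}.

For (iii), let $\eta$ be a graph on $\{a<b<c\}$, and pair it with
\[
 [u_b,[u_a,u_c]]=(u_bu_au_c-u_bu_cu_a)-(u_au_cu_b-u_cu_au_b).
\]
If $ac\notin\eta$, both brackets give zero.
If $ac\in\eta$, the first gives $1$ when $ab\notin\eta$, the second gives $1$
when $bc\notin\eta$, and otherwise they give zero.
So the value is $1$ on the cofork, $-1$ on the fork, and $0$ on all other graphs.
The ideal $I$ is spanned by the elements $w[u_b,[u_a,u_c]]w'$ for words $w,w'$.
On such an element $f_m$ vanishes unless the letters form a triple frame.
In that case, by (i), its value is the weight of the coforks minus the weight of
the forks at that frame.
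\end{proof}

For $U=\{a_1<\dots<a_k\}$ let
$\pi_U=[u_{a_1},[u_{a_2},\dotsc,[u_{a_{k-1}},u_{a_k}]\dotsb]]$, with
$\pi_{\{a\}}=u_a$.
Note that $\pi_U=0$ if $k>n$, or if $a_{i+1}-a_i>L$ for some $i$.

\begin{lemma}\label{lem:sink}
For a graph $\eta$ on $U$, the value $\langle\eta,\pi_U\rangle$ is $1$ if $a_k$
is the only sink of $\eta$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $k\geq2$ and $U'=U\setminus\{a_1\}$.
The vertex $a_1$ can always come first in a linear extension, and it can come
last only if it is a sink.
Hence $\langle\eta,\pi_U\rangle$ is zero if $a_1$ is a sink, and equals
$\langle\eta[U'],\pi_{U'}\rangle$ otherwise.
Now use induction on $k$.
\end{proof}

\section{Neutral weightings of ordinary graphs}\label{sec:ordinary}

For $t,k\geq1$ and $r\geq0$ we define
\begin{align*}
 D_t(x)&=(1+xu_t)\dotsm(1+xu_1), &
 H_t&=(1+u_1)\dotsm(1+u_t),\\
 \Omega_{t,r}&=D_t(x_1)\dotsm D_t(x_r), &
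 P_{t,k}&=\sum_{t\in U\subseteq[t],\ |U|=k}\pi_U,
\end{align*}
and
\[
 B_{t,r}=1+\sum_{k\geq1}\e_k(x_1,\dotsc,x_r)\,P_{t,k}.
\]
We also put $D_0(x)=H_0=\Omega_{0,r}=1$.
The Cauchy product $\Omega_{t,r}$ encodes colorings, while $B_{t,r}$ encodes the
fibre over $t$.
Our aim is to factor the former into the latter.

\subsection{The factorization}

In this subsection we fix $t\geq1$ and abbreviate
\[
 u=u_t,\quad D=D_{t-1}(x),\quad H=H_{t-1},\quad P_k=P_{t,k},\quad
 P_+=\sum_{k\geq2}P_k.
\]

\begin{lemma}\label{lem:basic}
We have
\begin{align}
 Hu&=(u+P_+)H,\label{eq:H}\\
 Du&\equiv(u+xP_2)D,\label{eq:move1}\\
 HP_2&\equiv P_+H.\label{eq:move2}
\end{align}
\end{lemma}

\begin{proof}
Write $\ad_aX=[u_a,X]$.
Since $u_aXu_a=0$ for all $X$, conjugation by $1+xu_a$ is the operator
$1+x\ad_a$. Hence
\[
 HuH^{-1}=(1+\ad_1)\dotsm(1+\ad_{t-1})u,\qquad
 DuD^{-1}=(1+x\ad_{t-1})\dotsm(1+x\ad_1)u.
\]
The first expression is $u+P_+$.
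In the second, a term of degree at least two in $x$ has innermost brackets
$[u_b,[u_a,u_t]]$ with $a<b<t$, so it lies in $I$.
This proves~\eqref{eq:H} and~\eqref{eq:move1}.
For $x=-1$ we have $D=H^{-1}$, and~\eqref{eq:move1} becomes $HP_2\equiv Hu-uH$.
By~\eqref{eq:H} this is~\eqref{eq:move2}.
\end{proof}

From here to the end of Section~\ref{sec:periodic}, we derive all congruences
from Lemma~\ref{lem:basic} without introducing signs.
This is what makes the bijection possible.
The first claim below is a case of a theorem of A.~N.~Kirillov,
see~\cite[Thm.~2.1]{BF}.

\begin{lemma}\label{lem:pass}
We have $DH\equiv HD$, and $DP_k\equiv(P_k+xP_{k+1})D$ for all $k\geq1$.
\end{lemma}

\begin{proof}
The first claim is trivial for $t=1$.
Assuming it for $t$, Lemma~\ref{lem:basic} gives
\begin{align*}
 D_t(x)H_t&=DH+xuDH+DHu\equiv HD+xuHD+HDu\\
 &\equiv HD+xuHD+HuD+xHP_2D\\
 &\equiv HD+HuD+x(u+P_+)HD=HD+(1+x)HuD=H_tD_t(x),
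\end{align*}
which is the claim for $t+1$. Next,
\begin{align*}
 D(u+P_+)H&=DHu\equiv HDu\equiv HuD+xHP_2D\\
 &\equiv(u+P_++xP_+)HD\equiv(u+P_++xP_+)DH.
\end{align*}
We cancel the right factor $H$.
Since $I$ is homogeneous, we may then compare the terms in which the number of
letters exceeds the degree in $x$ by $k$.
This gives the second claim.
\end{proof}

\begin{proposition}\label{prop:factor}
We have $\Omega_{t,r}\equiv B_{t,r}\,\Omega_{t-1,r}$.
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:pass} with $x=x_{j-1},\dotsc,x_1$ in turn, starting from
$u=P_1$, we get
\[
 \Omega_{t-1,j-1}\,u\equiv\sum_{k\geq1}\e_{k-1}(x_1,\dotsc,x_{j-1})\,
 P_k\,\Omega_{t-1,j-1}.
\]
The letter $u$ occurs at most once in a nonzero word, so
\begin{align*}
 \Omega_{t,r}&=\Omega_{t-1,r}
 +\sum_{j=1}^rx_j\,\Omega_{t-1,j-1}\,u\,D_{t-1}(x_j)\dotsm D_{t-1}(x_r)\\
 &\equiv\Bigl(1+\sum_{k\geq1}\sum_{j=1}^r
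 x_j\,\e_{k-1}(x_1,\dotsc,x_{j-1})\,P_k\Bigr)\Omega_{t-1,r}.
\end{align*}
The coefficient of $P_k$ is $\e_k(x_1,\dotsc,x_r)$.
\end{proof}

\subsection{Reading off the fibres}

Products in $\A$ indexed by a set of integers are taken in decreasing order of
the index.

\begin{lemma}\label{lem:fibres}
Let $\theta$ be admissible, and let $W$ be a set of $n$ consecutive positive
integers such that the fibres of $\hrv_\theta$ over $W$ consist of positive
integers. For all $r_t\geq0$,
\[
 f_\theta\Bigl(\prod_{t\in W}B_{t,r_t}\Bigr)
 =\prod_{t\in W}\e_{|\hrv_\theta^{-1}(t)|}(x_1,\dotsc,x_{r_t}).
\]
\end{lemma}

\begin{proof}
The product expands into terms $\pi_{U_1}\dotsm\pi_{U_k}$ whose maxima
$t_i=\max U_i$ lie in $W$ and decrease, with coefficient
$\prod_i\e_{|U_i|}(x_1,\dotsc,x_{r_{t_i}})$.
By Lemmas~\ref{lem:forms}(i) and~\ref{lem:sink}, such a term has value $1$ if
$\U$ is a frame which $\theta$ fits and each $t_i$ is the only sink of
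$\theta[U_i]$. Otherwise its value is zero.

Suppose that the value is $1$.
Since $t_k>t_1-n$, the maxima decrease along the whole
sequence~\eqref{eq:extension}.
A vertex of $U_i$ reaches $t_i$, and it only reaches vertices in $U_i$ or in
later sets.
So its highest reachable vertex is $t_i$, and the sets $U_i$ are the nonempty
fibres over $W$.

Conversely, $\theta$ fits the frame of these fibres, because $\hrv_\theta$ weakly
decreases along edges.
For the same reason a path from $a$ to $\hrv_\theta(a)$ stays in one fibre, so
each fibre has only one sink.
Thus exactly one term contributes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flag}}

The color $j$ is allowed on an initial interval $[s_j]$ of $[n]$.
Put $\Omega^\varphi=D_{s_1}(x_1)D_{s_2}(x_2)\dotsm$.
A decreasing word is a linear extension only of a graph without edges, so
Lemma~\ref{lem:forms}(i) gives $f_\theta(\Omega^\varphi)=\K^\varphi_\theta$ for
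ordinary $\theta$.
The first $\varphi(n)$ factors of $\Omega^\varphi$ form $\Omega_{n,\varphi(n)}$.
By Proposition~\ref{prop:factor},
$\Omega^\varphi\equiv B_{n,\varphi(n)}\Omega^{\varphi'}$, where $\varphi'$ is the
restriction of $\varphi$ to $[n-1]$. Iterating,
\[
 \Omega^\varphi\equiv B_{n,\varphi(n)}\dotsm B_{1,\varphi(1)}.
\]
We apply $f_m$, which vanishes on $I$, and use Lemma~\ref{lem:fibres} with
$W=[n]$. \qed

\subsection{Proof of the equivalences in Theorem~\ref{thm:main}}

Assume (a), and let $m'$ be the minor at a block $U_i$ of $\U$.
Insert a triple frame of $U_i$ in place of $U_i$, and split the other blocks
increasingly.
The neutrality condition for $m$ at the resulting frame is the condition for $m'$
at the given one.
So $m'$ is neutral, and Theorem~\ref{thm:flag} with constant flags gives (b).
Clearly (b) implies (c).

Put $\Delta=\sum_{i\leq j<k}x_ix_jx_k$.
On three vertices, the fork has $\K_\eta=\e_{21}-\Delta$ and
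$\lambda(\eta)=(2,1)$, while the cofork has $\K_\eta=\e_3+\Delta$ and
$\lambda(\eta)=(3)$.
The six other graphs generate disjoint unions of chains, so
$\K_\eta=\e_{\lambda(\eta)}$ for them.
Hence (c), applied to the minors at triple frames, gives (a). \qed

\section{Neutral weightings of periodic graphs}\label{sec:periodic}

It remains to prove $\Kv(m)=\Ev(m)$ for neutral $m$, and it suffices to do so in
the variables $x_1,\dotsc,x_N$ for every $N$.
We give each color its own window of $n$ letters, far from the other windows.
We then merge the windows one at a time by conjugation.

\subsection{Separating the colors}

Put $M=(L+1)n$ and $W_j=(jM,jM+n]$.
For an interval $W$ of positive integers, write $D_W(x)=\prod_{t\in W}(1+xu_t)$
and $B_{W,r}=\prod_{t\in W}B_{t,r}$.

\begin{lemma}\label{lem:windows}
For admissible $\theta$ we have
$f_\theta\bigl(D_{W_1}(x_1)\dotsm D_{W_N}(x_N)\bigr)=\K_\theta(x_1,\dotsc,x_N)$.
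\end{lemma}

\begin{proof}
The nonzero words with $n$ letters correspond to the colorings $\kappa$ with
values in $[N]$, through the frames with blocks
$U_j=\{v+jM:v\in[n],\ \kappa(v)=j\}$.
Each block is written decreasingly, so the word has value $1$ exactly when every
edge of $\theta$ goes to a strictly later set of~\eqref{eq:extension}.

Write an integer $a$ as $v+k(a)n$ with $v\in[n]$.
Then $a$ lies in $U_{\kappa(a)}-p(a)n$, where $p(a)=(L+1)\kappa(a)-k(a)$, and the
sets in~\eqref{eq:extension} are ordered lexicographically by $(p,\kappa)$.
An edge $ab$ satisfies $0\leq k(b)-k(a)\leq L$.
Hence $p(b)>p(a)$ if $\kappa(b)>\kappa(a)$, and $p(b)<p(a)$ if
$\kappa(b)<\kappa(a)$.
If the two colors agree, then $p(b)\leq p(a)$.
So $b$ lies in a strictly later set than $a$ if and only if
$\kappa(a)<\kappa(b)$.
\end{proof}

\subsection{Merging two windows}

Let $2\leq r\leq N$, and write $W_{r-1}=(c-n,c]$ and $W_r=(d-n,d]$. Put
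\[
 Z=B_{W_{r-1},r-1}\,D_{W_r}(x_r),\qquad Z'=B_{W_r,r},\qquad G=B_{(c,d],r-1}.
\]

\begin{lemma}\label{lem:conjugate}
We have $GZ\equiv Z'\sigma(G)$.
\end{lemma}

\begin{proof}
A nonzero $\pi_U$ with maximum $t$ has $U\subseteq(t-nL,t]$.
For $t>c$ we have $t-n>nL$, so $\sigma(P_{t,k})=P_{t-n,k}$.
Therefore $\sigma(G)=B_{(c-n,d-n],r-1}$.

Let $T=\Omega_{c-n,r-1}\,D_{d-n}(x_r)$.
The factors $D_{W_r}(x_r)$ and $\Omega_{c-n,r-1}$ commute, since their letters
are more than $L$ apart.
Repeated use of Proposition~\ref{prop:factor} gives
\begin{align*}
 GZT&=B_{(c-n,d],r-1}\,\Omega_{c-n,r-1}\,D_d(x_r)
 \equiv\Omega_{d,r-1}\,D_d(x_r)=\Omega_{d,r},\\
 Z'\sigma(G)T&\equiv B_{W_r,r}\,\Omega_{d-n,r-1}\,D_{d-n}(x_r)
 =B_{W_r,r}\,\Omega_{d-n,r}\equiv\Omega_{d,r}.
\end{align*}
We cancel the right factor $T$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $Y_r=D_{W_{r+1}}(x_{r+1})\dotsm D_{W_N}(x_N)$, and write $G=1+G_+$.
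The letters of $Y_r$ are more than $L$ above those of $\sigma(G)$, so these two
elements commute.
By Lemmas~\ref{lem:conjugate} and~\ref{lem:forms},
\[
 f_m(G_+^kGZY_r)=f_m\bigl(G_+^kZ'Y_r\,\sigma(G)\bigr)=f_m(GG_+^kZ'Y_r)
\]
for all $k\geq0$. That is,
\begin{equation}\label{eq:ladder}
 f_m(G_+^kZY_r)+f_m(G_+^{k+1}ZY_r)=f_m(G_+^kZ'Y_r)+f_m(G_+^{k+1}Z'Y_r).
\end{equation}
Since $G_+^{n+1}=0$, downward induction on $k$ gives $f_m(ZY_r)=f_m(Z'Y_r)$.
As $ZY_r=B_{W_{r-1},r-1}Y_{r-1}$, this says that $f_m(B_{W_r,r}Y_r)$ is the same
for all $r\in[N]$.

For $r=1$ we have $B_{t,1}=1+x_1u_t$, and Lemma~\ref{lem:windows} shows that the
value is $\Kv(m)$.
For $r=N$ the value is $\Ev(m)$ by Lemma~\ref{lem:fibres}, which applies since
$\min W_N>nL$.
\end{proof}

\section{The bijection}\label{sec:bijection}

We prove Theorem~\ref{thm:bijection} by replacing each element of $\A$ used above
with a set of structures on graphs, and each congruence with a bijection.
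Cancellation is handled by the following standard form of the involution
principle~\cite{GM,Gor}.

\begin{lemma}\label{lem:subtract}
Let $\Phi:X\sqcup X'\to Y\sqcup Y'$ and $\Psi:X'\to Y'$ be bijections of finite
sets.
Given an element of $X$, apply $\Phi$, and then apply $\Phi\Psi^{-1}$ as long as
the result lies in $Y'$.
This defines a bijection $X\to Y$, which preserves every statistic preserved by
both $\Phi$ and $\Psi$.
\end{lemma}

\begin{proof}
The maps are injective and the first element lies outside $X'$, so no element is
visited twice and the process stops.
The same process for $\Phi^{-1}$ and $\Psi^{-1}$ is its inverse.
\end{proof}

\subsection{Structures on graphs}

We consider graphs $\eta$ on sets $U$ of pairwise incongruent positive integers,
with edge lengths at most $L$.
A \emph{type} $F$ assigns to each such graph a finite set $F(\eta)$ of
structures, weighted by monomials.
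Sums of types are disjoint unions.
An $FF'$-structure is a decomposition $U=U_1\sqcup U_2$ with no edge from $U_2$
to $U_1$, together with an $F$-structure on $\eta[U_1]$ and an $F'$-structure on
$\eta[U_2]$.
The basic types have one structure on each of the following graphs, and none on
other graphs:
\begin{center}
\begin{tabular}{lll}
type & graphs & weight\\ \hline
$1$ & the graph with no vertices & $1$\\
$D_t(x)$ & graphs without edges on $U\subseteq[t]$ & $x^{|U|}$\\
$H_t$ & all graphs on $U\subseteq[t]$ & $1$\\
$P_{t,k}$ & graphs with $k$ vertices whose only sink is $t$ & $1$
\end{tabular}
\end{center}
We put $u_t=P_{t,1}$, and define the other types by the same sums and products as
before.

The equalities in $\A$ used after Lemma~\ref{lem:basic} hold for types, through
identifications which do not change the graph.
Indeed, $D_t(x)=(1+xu_t)D_{t-1}(x)$ and $H_t=H_{t-1}(1+u_t)$, products which
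repeat a vertex are empty, and types whose vertices are more than $L$ apart
commute.
Translation by $-n$ carries $P_{t,k}$ to $P_{t-n,k}$ for $t-n>nL$.
Finally, \eqref{eq:H} holds by taking for $U_1$ the set of vertices which reach
$t$, as in X.~Viennot's factorization of a heap by a pyramid~\cite{Vie}.

A \emph{transfer} $F\to F'$ consists of a weight-preserving bijection, for each
$U$, from the pairs $(\eta,s)$ with $s\in F(\eta)$ to the pairs $(\eta',s')$ with
$s'\in F'(\eta')$, such that $\eta'$ is joined to $\eta$ by flips on $U$.
Transfers can be added, composed and inverted.
They can also be multiplied by a type on either side, since a path between two
vertices of $U_1$, or of $U_2$, stays in that set.

\begin{lemma}\label{lem:cancel}
Let $T=1+T_+$, where $T_+$ has no structure on the graph with no vertices.
A transfer $FT\to F'T$ determines a transfer $F\to F'$.
\end{lemma}

\begin{proof}
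We use induction on $|U|$.
In an $FT_+$-structure the first factor lives on a proper subset of $U$, so we
already have a bijection $FT_+\to F'T_+$ on $U$.
Apply Lemma~\ref{lem:subtract} to it and to the given bijection
$F+FT_+\to F'+F'T_+$.
\end{proof}

\subsection{Two moves}

We return to the notation of Lemma~\ref{lem:basic}.

\begin{lemma}\label{lem:moves}
There are explicit transfers $Du\to(u+xP_2)D$ and $P_+H\to HP_2$.
\end{lemma}

\begin{proof}
All graphs below have largest vertex $t$.
A $Du$-structure is a graph whose edges all end at $t$.
If it has no edges, it is also a $uD$-structure.
Otherwise let $a$ be the \emph{least} tail of an edge, and replace every edge
$bt$ with $b>a$ by $ab$.
No path with two edges is ever present, so each replacement is a flip.
The results are exactly the graphs which contain an edge $at$ and whose edges all
start at $a$.
These are the $xP_2D$-structures, with $U_1=\{a,t\}$, and the weight is
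$x^{|U|-1}$ on both sides.

A $P_+H$-structure is a graph with at least one edge ending at $t$.
An $HP_2$-structure is a graph with a marked vertex $a$ whose only outgoing edge
is $at$.
Given the former, mark the \emph{largest} $a$ such that $at$ is an edge, and
replace every edge $ab$ with $b<t$ by $bt$, in increasing order of $b$.
When $ab$ is moved it is the shortest edge leaving $a$, hence a cover.
At that moment all edges into $t$ start below $b$, so $at$ is a cover too.
Thus each step is a flip, by the proof of Lemma~\ref{lem:classes}.
The inverse replaces every edge $bt$ with $b>a$ by $ab$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bijection}}

Lemma~\ref{lem:moves} realizes~\eqref{eq:move1} and~\eqref{eq:move2}.
We compose these transfers along the displayed calculations in
Lemma~\ref{lem:pass}, Proposition~\ref{prop:factor} and
Lemma~\ref{lem:conjugate}.
The cancellations of $H$ and $T$ are given by Lemma~\ref{lem:cancel}.
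The comparison of degrees in Lemma~\ref{lem:pass} is a restriction, since
transfers preserve $U$ and the weight.
We obtain a transfer $GZ\to Z'\sigma(G)$ for each $r$.

For a type $F$, let $C[F]$ be the set of triples $(\theta,U,s)$, where
$\theta\in C$ fits the one-block frame $(U)$ and $s\in F(\theta[U])$.
This set is finite for the types at hand.
A flip of $\theta[U]$ takes place at a triple frame with union $U$, by
Lemma~\ref{lem:classes}.
Since $\theta$ fits that frame, it is a tight flip of $\theta$, and the result
still fits $(U)$.
Hence a transfer $F\to F'$ induces a bijection $C[F]\to C[F']$.
Moreover, the rotation $(U_1,U_2)\mapsto(U_2,U_1-n)$ is a bijection
$C[GF]\to C[F\sigma(G)]$ which does not change $\theta$.

These maps realize~\eqref{eq:ladder} as a bijection
\[
 C[G_+^kZY_r]\sqcup C[G_+^{k+1}ZY_r]\longrightarrow
 C[G_+^kZ'Y_r]\sqcup C[G_+^{k+1}Z'Y_r].
\]
Lemma~\ref{lem:subtract}, applied for $k=n,\dotsc,0$, gives a bijection
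$C[ZY_r]\to C[Z'Y_r]$.
Composing over $r=2,\dotsc,N$, we obtain a weight-preserving bijection
\[
 C[D_{W_1}(x_1)\dotsm D_{W_N}(x_N)]\longrightarrow C[B_{W_N,N}].
\]
By the proof of Lemma~\ref{lem:windows}, the left side consists of the pairs
$(\theta,\kappa)$ with $\kappa$ strictly increasing along $\theta$.
By the proof of Lemma~\ref{lem:fibres}, an element of the right side is an
orientation in $C$ with a set of $k$ colors for each fibre of size $k$ over $W_N$.
This is the same as a coloring which increases strictly on the fibres. \qed

\section{Consequences}\label{sec:consequences}

\subsection{Elementary and Schubert expansions}

Combining Lemma~\ref{lem:classes} with Theorem~\ref{thm:main}, and using that
$\asc$ is constant on each class, we get the following.

\begin{corollary}\label{cor:classes}
The identity~\eqref{eq:AD} holds for every tight class and every twisted class.
The expansion~\eqref{eq:AS} holds for every periodic decorated unit-interval
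graph.
\end{corollary}

By the Pieri rule~\cite{Sot}, the product of a Schubert polynomial with
$\e_k(x_1,\dotsc,x_r)$ is a sum of Schubert polynomials.
Theorem~\ref{thm:flag} therefore shows that
$\sum_\theta m(\theta)\K^\varphi_\theta$ is Schubert-positive for every
nonnegative neutral weighting of ordinary graphs.
We make no claim about the flagged LLT polynomials of~\cite{BHMPS}, for which
atom positivity can fail~\cite{Ale26}.

\subsection{Splitting flip classes}

We use the following result~\cite[Lem.~5.6]{AD}.
In a complete graph, two connected orientations with equally many edges are joined
by flips, provided that the edge from the first to the last vertex is a cover in
both.

\begin{proposition}\label{prop:split}
Every twisted class is contained in a flip class.
For the complete graph on $[n]$, $n\geq4$, the following hold.
\begin{enumerate}[(i)]
\item The $2n^{n-3}$ spanning trees containing $1n$ form a flip class.
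It contains a twisted class of size $n-1$, with sum $\sum_{k=2}^n\e_k\e_{n-k}$.
\item Some flip class contains $2^{n^2/4-O(n)}$ disjoint neutral sets of size
$n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a twisted flip of $\theta$ at $a<b<c$, and let $V$ be the connected
component of $a$ in the subgraph induced on $[a,c]$.
The move only changes edges inside $V$.
It keeps their number, keeps $V$ connected, and keeps $ac$ a cover.
By the quoted result it is a composition of flips on $V$.
A directed path between two vertices of $V$ stays in $[a,c]$, and hence in $V$,
so these are flips of the whole graph.

(i) Flips preserve connectedness, the number of edges and the edge $1n$.
Together with the quoted result, this shows that the trees containing $1n$ form
a flip class, and Cayley's formula gives its size.
For $1\leq v<n$, let $T_v$ consist of $1n$ and the two increasing paths through
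\[
 \{2,\dotsc,v\}\cup\{n\}\qquad\text{and}\qquad\{1\}\cup\{v+1,\dotsc,n-1\}.
\]
Its only fork is on $\{1,v+1,n\}$, present when $v<n-1$, and its only cofork is
on $\{1,v,n\}$, present when $v>1$.
The twisted flip at the fork gives $T_{v+1}$.
So the trees $T_v$ form a twisted class, and the fibres of $T_v$ have sizes $v+1$
and $n-v-1$.

(ii) Whether a graph has a fork or a cofork at a frame only depends on its
reachability relation.
This relation is unchanged if we add to $T_v$ chords of its two paths.
There are $\binom{v-1}2+\binom{n-v-1}2\geq\rho$ such chords, where
$\rho=\lfloor(n-2)(n-4)/4\rfloor$.
Adding $\lfloor\rho/2\rfloor$ chords to each $T_v$, in any way, gives a neutral
set of size $n-1$.
We can form $\binom{\rho}{\lfloor\rho/2\rfloor}$ disjoint sets of this kind, and
by the quoted result they all lie in one flip class.
\end{proof}

\begin{example}
Tight classes of circular graphs can also be smaller than flip classes.
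Let $n=4$, and let $\Gamma$ have all edges of length at most $3$, none of them
strict.
The orientation $\theta=\{13,14,23,46\}$ differs from $\{12,13,14,46\}$ by a flip.
Up to translation, a tight flip of $\theta$ would use the block $\{1,2,3\}$ or
$\{1,3,4\}$.
The path $1\to4\to6\to7$ leads from either block to its translate by $4$, which
comes earlier in~\eqref{eq:extension}.
Hence $\{\theta\}$ is a tight class, and indeed
$\K_\theta=\e_4=\e_{\lambda(\theta)}$.
\end{example}

\subsection{Two families of trees}

A tree on $[n]$ is \emph{noncrossing alternating} if it has no two edges $ij$ and
$kl$ with $i<k\leq j<l$.
Such trees are counted by the Catalan number $\frac1n\binom{2n-2}{n-1}$,
see~\cite{GGP}.

\begin{proposition}
For $n\geq2$,
\[
 \sum_T\K_T=\sum_\tau\prod_{A\in\tau}\e_{|A|},
\]
where $T$ ranges over the noncrossing alternating trees on $[n]$, and $\tau$
ranges over the noncrossing partitions of $[n]$ with $1$ and $n$ in the same
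block.
\end{proposition}

\begin{proof}
Let $\{ab,ac\}$ be a fork of $T$.
The edges with an endpoint in $(a,b]$ lie inside $[a,b]$, and form a first group.
The edge $ac$ and the edges with an endpoint in $(b,c)$ have their endpoints in
$\{a\}\cup(b,c]$, and form a second group.
The twisted flip renames $b$ as $c$ in the first group, and $a$ as $b$ in the
second.
It preserves the order of the endpoints within each group.
Afterwards the second group lies inside $[b,c]$ and the first has no endpoint in
$[b,c)$.
The remaining edges have no head in $[a,c)$ and no tail in $(a,c]$.
So no forbidden pair is created.
The same holds for coforks, by reversing the order of the vertices.
Hence our trees form a union of twisted classes, and~\eqref{eq:AD} applies.

Every vertex of $T$ is a source or a sink, and $\hrv_T$ sends a source to its
largest neighbor.
The largest neighbor of $1$ is $n$, since otherwise connectedness would give a
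forbidden pair.
So the fibres form a partition $\tau$ as in the statement.
If an edge $is$ joins two fibres, then $i$ must be the largest vertex below $s$
with $\hrv_T(i)>s$.
Thus each sink $s<n$ receives at most one such edge, and $n$ receives none.
Since $T$ has $n-1$ edges, each sink $s<n$ receives exactly one.
Therefore $T\mapsto\tau$ is injective, and it is bijective because both sets are
counted by the same Catalan number.
\end{proof}

\begin{example}\label{ex:path}
Theorem~\ref{thm:main} also covers some of Hwang's classes.
For the path $v_1,\dotsc,v_n$, such a class consists of all orientations with a
given number of forward edges.
Label $v_1,\dotsc,v_{n-1}$ in turn, by the least unused element of $[n]$ if the
edge to the next vertex points forwards, and by the largest unused element
otherwise. Give $v_n$ the remaining label.
All edges now point upwards.
Changing $v_{i-1}\leftarrow v_i\to v_{i+1}$ to $v_{i-1}\to v_i\leftarrow v_{i+1}$
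only exchanges the labels of $v_{i-1}$ and $v_i$.
It therefore turns a fork at a triple frame into a cofork at the same frame, and
all forks and coforks are matched in this way.
So the labeled class, counted with multiplicity, is neutral.
This recovers the elementary positivity for paths from~\cite{SW}.
\end{example}

\subsection{Questions}

We do not claim that twisted classes are minimal, and we do not prove Hwang's
conjecture. That conjecture would follow from a positive answer to the first
question.

\begin{question}
Does every class of Hwang lift to a nonnegative neutral weighting of periodic
graphs, as in Example~\ref{ex:path}?
\end{question}

\begin{question}
What are the extreme rays of the cone of nonnegative neutral weightings of graphs
on $[n]$?
\end{question}

\begin{thebibliography}{BHMPS25}
\bibitem[AD26]{AD} P.~Alexandersson and L.~Dai, \emph{Flip classes and elementary
expansions of vertical-strip LLT polynomials}, arXiv:2610.26294.
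\bibitem[Ale21]{Ale} P.~Alexandersson, \emph{LLT polynomials, elementary
symmetric functions and melting lollipops}, J. Algebraic Combin. \textbf{53}
(2021).
\bibitem[Ale26]{Ale26} P.~Alexandersson, \emph{Counterexamples to flagged LLT and
nonsymmetric Macdonald atom positivity}, arXiv:2611.16899.
\bibitem[AP18]{AP} P.~Alexandersson and G.~Panova, \emph{LLT polynomials,
chromatic quasisymmetric functions and graphs with cycles}, Discrete Math.
\textbf{341} (2018).
\bibitem[AS22]{AS} P.~Alexandersson and R.~Sulzgruber, \emph{A combinatorial
expansion of vertical-strip LLT polynomials in the basis of elementary symmetric
functions}, Adv. Math. \textbf{400} (2022).
\bibitem[BF17]{BF} J.~Blasiak and S.~Fomin, \emph{Noncommutative Schur functions,
switchboards, and Schur positivity}, Selecta Math. \textbf{23} (2017).
\bibitem[BHMPS25]{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and
G.~H.~Seelinger, \emph{Flagged LLT polynomials, nonsymmetric plethysm, and
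nonsymmetric Macdonald polynomials}, arXiv:2506.09015.
\bibitem[D'A20]{DA} M.~D'Adderio, \emph{$e$-positivity of vertical strip LLT
polynomials}, J. Combin. Theory Ser. A \textbf{172} (2020).
\bibitem[FG98]{FG} S.~Fomin and C.~Greene, \emph{Noncommutative Schur functions
and their applications}, Discrete Math. \textbf{193} (1998).
\bibitem[GGP97]{GGP} I.~M.~Gelfand, M.~I.~Graev and A.~Postnikov,
\emph{Combinatorics of hypergeometric functions associated with positive roots},
The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997.
\bibitem[GHQR19]{GHQR} A.~M.~Garsia, J.~Haglund, D.~Qiu and M.~Romero,
\emph{$e$-positivity results and conjectures}, arXiv:1904.07912.
\bibitem[GM81]{GM} A.~M.~Garsia and S.~C.~Milne, \emph{A Rogers--Ramanujan
bijection}, J. Combin. Theory Ser. A \textbf{31} (1981).
\bibitem[Gor83]{Gor} B.~Gordon, \emph{Sieve-equivalence and explicit bijections},
J. Combin. Theory Ser. A \textbf{34} (1983).
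\bibitem[Hik24]{Hik} T.~Hikita, \emph{A proof of the Stanley--Stembridge
conjecture}, arXiv:2410.12758.
\bibitem[Hwa22]{Hw} B.-H.~Hwang, \emph{Chromatic quasisymmetric functions and
noncommutative $P$-symmetric functions}, arXiv:2208.09857.
\bibitem[Lam08]{Lam} T.~Lam, \emph{Ribbon Schur operators}, European J. Combin.
\textbf{29} (2008).
\bibitem[LLT97]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, \emph{Ribbon
tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent
varieties}, J. Math. Phys. \textbf{38} (1997).
\bibitem[Ope26]{OAI} OpenAI, \emph{Elementary positivity of chromatic
quasisymmetric functions}, preprint, 2026, \url{https://github.com/openai/math}.
\bibitem[Sot96]{Sot} F.~Sottile, \emph{Pieri's formula for flag manifolds and
Schubert polynomials}, Ann. Inst. Fourier \textbf{46} (1996).
\bibitem[SW16]{SW} J.~Shareshian and M.~L.~Wachs, \emph{Chromatic quasisymmetric
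functions}, Adv. Math. \textbf{295} (2016).
\bibitem[Vai26]{Vai} A.~Vailaya, \emph{Proper circular arc graphs are
$e$-positive}, arXiv:2609.33124.
\bibitem[Vie86]{Vie} G.~X.~Viennot, \emph{Heaps of pieces, I: Basic definitions
and combinatorial lemmas}, Lecture Notes in Math. \textbf{1234}, Springer, 1986.
\end{thebibliography}

\end{document}
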